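\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\providecommand{\fiint}{\fint\!\!\!\!\fint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range for higher integrability]{The sharp range for gradient higher integrability in degenerate parabolic double-phase systems with $p>n$}
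\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>n$ we determine the exact range of $q$ in which finite energy solutions to parabolic double-phase systems with a $C^{\alpha,\alpha/2}$ coefficient have higher integrable gradients.
The range is $q<q_*$, where $q_*>p+\alpha$ is a root of an explicit quadratic equation. The solutions are not assumed to be bounded.
We give scalar counterexamples for every $q\ge q_*$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the range of exponents for which the spatial gradient of a weak solution to
\begin{equation}\label{eq}
u_t-\dv\mA(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)\quad\text{in }\Om_T=\Om\times(0,T)
\end{equation}
is locally higher integrable. Here $z=(x,t)$, the set $\Om\subset\RR^n$, $n\ge2$, is open and bounded, and $u$ takes values in $\RR^N$, $N\ge1$. We write $H(z,s)=s^p+a(z)s^q$. Of the Carath\'eodory vector field $\mA$ we only require that
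\begin{equation}\label{str}
\mA(z,\xi)\cdot\xi\ge\nu H(z,|\xi|)\quad\text{and}\quad|\mA(z,\xi)|\le L(|\xi|^{p-1}+a(z)|\xi|^{q-1})
\end{equation}
with $0<\nu\le L<\infty$. The exponents and the bounded coefficient $a$ satisfy
\begin{equation}\label{coef}
n<p<q<\infty\quad\text{and}\quad0\le a\in C^{\alpha,\frac\alpha2}(\Om_T)\text{ for some }\alpha\in(0,1].
\end{equation}
The least constant in $|a(x,t)-a(y,s)|\le[a]_\alpha(|x-y|^\alpha+|t-s|^{\alpha/2})$ is denoted by $[a]_\alpha$.

Let us recall what is known in the elliptic and parabolic cases. Elliptic double-phase problems have a regularity theory for $q\le p+\alpha p/n$, and for $q\le p+\alpha$ if the solution is bounded, see \cite{ELM,CM1,CM2}. Counterexamples based on Cantor sets were found in \cite{FMM,BDS}. In particular, smooth functions need not be dense if $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$, see \cite{BDS}. Density in the remaining range is proved in \cite{BGS} and, for $p>n$, in \cite{HO}.

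For the parabolic $p$-Laplace system, higher integrability is due to Kinnunen and Lewis \cite{KL}. Kim, Kinnunen and Moring \cite{KKM} proved it for \eqref{eq} when $p\ge2$ and
\[
q\le p+\frac{2\alpha}{n+2}.
\]
Their qualitative assumption $|\na u|\in L^q$ was removed in \cite{KKS}. Larger gaps have been reached by assuming more on the solution. The range is $q\le p+\alpha$ for bounded solutions \cite{KO,CGK} and $q\le p+s\alpha/(n+s)$ for solutions in $C(0,T;L^s)$ \cite{KO}, see also \cite{KOS}. Exponents beyond $p+\alpha$ are admitted in \cite{SS,Oh1} for solutions that are a priori H\"older continuous. The Lavrentiev phenomenon is excluded for $q\le p+\alpha p/(n+2)$ in \cite{KKO}. As pointed out in \cite{Oh2}, none of the parabolic gap bounds was known to be sharp.

We find the sharp bound for $p>n$. Let $q_*=q_*(n,p,\alpha)$ be the solution of
\begin{equation}\label{qstar}
(q_*-p)\Big(n+1-\frac{2n}{q_*-\alpha}\Big)=\alpha(p-1),\qquad q_*>p+\alpha.
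\end{equation}
The left-hand side increases on $[p+\alpha,\infty)$. At $p+\alpha$ it is smaller than the right-hand side by $\alpha(p-n)(p-2)/p$, and at $p+\alpha p/n$ it is larger. Since also $q_*-p>\alpha(p-1)/(n+1)$, we have
\begin{equation}\label{qbounds}
p+\alpha\max\Big\{1,\frac p{n+2}\Big\}<q_*<p+\frac{\alpha p}n.
\end{equation}
For example, if $n=2$, $p=4$ and $\alpha=1$, then $q_*=(11+2\sqrt7)/3\approx5.43$. The bound in \cite{KKM} is then $4.5$, and the bound in \cite{KO,CGK} is $5$.

Weak solutions are taken in the natural energy class, see Definition~\ref{def}. We denote $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and
\[
\mathit{data}=\big(n,N,p,q,\alpha,\nu,L,\sigma,[a]_\alpha,\|a\|_{L^\infty},\|u\|_{L^\infty(0,T;L^2)},\|H(z,|\na u|)\|_{L^1},\|H(z,|F|)\|_{L^{1+\sigma}}\big).
\]

\begin{theorem}\label{main}
Assume \eqref{str}, \eqref{coef} and $q<q_*$. There exists $\ep_0=\ep_0(n,N,p,q,\alpha,\nu,L)>0$ with the following property. If $u$ is a weak solution to \eqref{eq} and $H(z,|F|)\in L^{1+\sigma}(\Om_T)$ for some $\sigma\in(0,1]$, then
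\[
\iint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep_0\sigma}\,dz\le C(\mathit{data},r)
\]
for every $Q_{2r}(z_0)\subset\Om_T$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $p>n\ge2$, $\alpha\in(0,1]$ and $q\ge q_*$. There exist a cylinder $\Om_T$, a coefficient $a$ as in \eqref{coef}, a field $F$ with $H(z,|F|)\in L^{1+\sigma}(\Om_T)$ for some $\sigma>0$, and a scalar weak solution $u$ to \eqref{eq} with $\mA(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi$, such that
\[
H(z,|\na u|)\notin L^{1+\ep}_{\rm loc}(\Om_T)\quad\text{for every }\ep>0.
\]
If $q>q_*$, one can take $F=0$ and $0\le u\le1$.
\end{theorem}

Unlike in \cite{KKM}, the exponent $\ep_0$ does not depend on the solution. On the other hand, in its smaller range \cite{KKM} gives an estimate of reverse H\"older type with the same exponent for $\na u$ and $F$, which we do not claim. The case $2\le p\le n$ is not treated here.

The exponent $q_*$ arises as follows. During a time $h$ the coefficient can change by $\rho^\alpha$, where $\rho=h^{1/2}$, and this change affects gradients larger than $\mu=\rho^{-\alpha/(q-p)}$. Near a zero of $a$, diffusion covers the distance $R=h^{1/(q-\alpha)}$ in this time, so the available flux is $R^n/h$. For $q\ge p+\alpha$, the condition $q<q_*$ says that this is much less than the flux $\mu^{p-1}\rho^{n-1}$ needed to sustain the gradient $\mu$ in a ball of radius $\rho$.

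We use intrinsic cylinders and a stopping time argument as in \cite{KL,KKM}, but in our range there are cylinders that belong to neither phase. On these the values of $u$ lie mostly in balls of $\RR^N$ with a small sum of radii. The main new step, Lemma~\ref{thin}, shows that such sets of values carry little energy. To prove it we test the system with gradients of convex functions whose Hessians are almost scalar, and control their dependence on time by a square function. Convex functions of this kind, singular on sets of dimension less than one, go back to Kovalev and Maldonado \cite{KM}. The test functions are made admissible by Lemma~\ref{trunc}. It combines the Lipschitz truncation of \cite{AF} with a truncation in the range, and it is a localized relative of the elliptic density theorem in \cite{HO}. In the counterexample, the Cantor geometry of \cite{FMM,BDS} serves as a switch operated by the time dependence of $a$, and a hierarchy of switches moves energy to ever smaller scales.

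\section{Energy estimates}

\begin{definition}\label{def}
A weak solution to \eqref{eq} is a function $u\in C([0,T];L^2(\Om,\RR^N))\cap L^1(0,T;W^{1,1}(\Om,\RR^N))$ with $H(z,|\na u|)\in L^1(\Om_T)$ that satisfies \eqref{eq} in the sense of distributions.
\end{definition}

We begin with two reductions of Theorem~\ref{main}, which are in force through Section~\ref{sec:proof}. If $q<p+\alpha$, we replace $\alpha$ by $q-p$. By \eqref{qbounds} we may therefore assume that
\[
p+\alpha\le q<q_*.
\]
By a covering argument and the scaling $u(x_0+rx,t_0+r^2t)/r$ with small $r$, we may also assume that $u$ is a solution in $Q_7=Q_7(0)$, that $a$ is defined in $\RR^{n+1}$ with $[a]_\alpha\le1$, and that the estimate is to be proved in $Q_1$. Constants denoted by $c$ depend only on $n,N,p,q,\alpha,\nu,L$, and those denoted by $C$ depend on $\mathit{data}$. We often omit $dx$ and $dz$.

Let
\[
G=\mA(z,\na u)-|F|^{p-2}F-a|F|^{q-2}F,\qquad f=H(z,|F|),\qquad e=H(z,|\na u|)+f.
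\]
A star denotes the Young conjugate in $s$. The function $H^*(z,s)/s^{q'}$ is nondecreasing and $H^*(z,s)/s^{p'}$ is nonincreasing in $s$. We have
\begin{equation}\label{G}
u_t=\dv G,\qquad H^*(z,|G|)+|G||\na u|\le ce,\qquad e\le c(G\cdot\na u+f).
\end{equation}
Let $\bar q=p(n+2)/n$, so that $\bar q>q$ by \eqref{qbounds}. The parabolic Sobolev inequality and \eqref{G} give $\|u\|_{L^{\bar q}(Q_7)}+\|G\|_{L^{q'}(Q_7)}\le C$.

For $h\in(0,1)$ we set
\[
m=q-\alpha,\quad\rho_h=h^{\frac12},\quad R_h=h^{\frac1m},\quad\mu_h=\rho_h^{-\frac\alpha{q-p}},\quad H_h^\pm(z,s)=s^p+(a(z)\pm\rho_h^\alpha)_+s^q.
\]
Then $H_h^-(z,\cdot)\le H((x,t'),\cdot)\le H_h^+(z,\cdot)$ for $|t'-t|\le h$. Moreover $\rho_h\le R_h$, $\rho_h^\alpha\mu_h^q=\mu_h^p$, and $\mu_h\rho_h$ is nondecreasing in $h$ and at least $h$. The assumption $q<q_*$ yields
\begin{equation}\label{gap}
\mu_h^{1-p}\rho_h^{1-n}R_h^n\le h^{1+\delta},\qquad\text{where}\quad\delta=\frac12\min\Big\{1,\frac{\alpha(p-1)}{q-p}-n-1+\frac{2n}m\Big\}>0.
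\end{equation}

The first lemma modifies a function on one time slice so that it can be used on the neighbouring slices.

\begin{lemma}\label{trunc}
Fix $t\in\RR$ and $h\in(0,1)$, and write $H^\pm(s)=H_h^\pm((x,t),s)$. Let $\vp\in W^{1,p}(\RR^n)$ have compact support and satisfy $|\vp|\le A$ and $|\na\vp|\le wg$, where $1\le w\le A$ and $H^-(g)\in L^1(\RR^n)$. Assume that $\sup_Dw\le2\inf_Dw$ for every cube $D$ of side $3\rho_h$ with $\fint_Dg^p\le\mu_h^p$. Then there exists $\tilde\vp\in W^{1,q}(\RR^n)$, lying pointwise between $0$ and $\vp$, such that
\begin{align}
\int|\vp-\tilde\vp|&\le cA^{q+1}h^{1+\delta}\int H^-(g),\label{tr1}\\
\int\zeta wH^+\Big(\frac{|\na\tilde\vp|}w\Big)&\le c\int(\zeta w+A^{q+1}h^\delta)H^-(g)\label{tr2}
\end{align}
for every $\zeta$ with $0\le\zeta\le1$ and $|\na\zeta|\le2$.
\end{lemma}

\begin{proof}
We drop the index $h$. Treating $\vp_+$ and $\vp_-$ separately, we may assume $\vp\ge0$. Tile $\RR^n$ by cubes of side $\rho$ and consider the concentric triples $D$ of the tiles that meet $\{a\le2\rho^\alpha\}$. Choose $0\le\theta_D\in C_0^\infty(D)$ with $|\na\theta_D|\le c/\rho$ and $\sum\theta_D\le1$, with equality on $\{a\le2\rho^\alpha\}$. On each $D$ we have $H^+(s)\approx s^p+\rho^\alpha s^q$, and thus $H^+(s)\le cs^p$ for $s\le\mu$. Call $D$ good if $\fint_Dg^p\le\mu^p$, and bad otherwise.

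We first remove the values taken on bad cubes. For such a cube, Morrey's inequality bounds the length of the interval $\vp(D)$ by
\[
cA\rho\Big(\fint_Dg^p\Big)^{\frac1p}\le cA\mu^{1-p}\rho^{1-n}\int_Dg^p.
\]
Let $\{\chi_k\}$ be a partition of unity with $|\na\chi_k|\le c/R$, subordinate to balls $B^k$ of radius $R$ with bounded overlap. Let $E_k$ be the union of the intervals $\vp(D)$ over the bad cubes that meet $B^k$, and set
\[
\hat\vp(x)=\vp(x)-\sum_k\chi_k(x)\,\big|E_k\cap[0,\vp(x)]\big|,\qquad d=\sum_k|E_k|1_{B^k},\qquad\hat g=g+\frac dR.
\]
Then $0\le\hat\vp\le\vp\le\hat\vp+d$ and $|\na\hat\vp|\le cw\hat g$. On bad cubes $\sum_k\chi_k1_{E_k}(\vp)=1$, so that $|\na\hat\vp|\le cd/R$ there. We have $d\le cA$, and $a\le cR^\alpha$ where $d\ne0$. Hence $H^+(d/R)\le cA^{q-1}d/h$, and \eqref{gap} gives
\begin{equation}\label{tr3}
\int d\le cAh^{1+\delta}\int g^p,\qquad\int H^+\Big(\frac dR\Big)\le cA^qh^\delta\int g^p.
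\end{equation}

On a good cube let $w_D=\inf_Dw$ and $\vp_D(x)=\inf_{y\in D}(\hat\vp(y)+w_D\mu|x-y|)$. Then $0\le\vp_D\le\hat\vp$ and $|\na\vp_D|\le w_D\mu$. By Morrey's inequality, $\vp_D=\hat\vp$ wherever the maximal function of $1_D\hat g^p$ is at most $\mu^p/c$. Consequently
\[
|\{\vp_D\ne\hat\vp\}|\le c\min\Big\{|D|,\mu^{-p}\int_D\hat g^p\Big\},\qquad\hat\vp-\vp_D\le\osc_D\hat\vp\le cw_D\rho\Big(\fint_D\hat g^p\Big)^{\frac1p}.
\]
Using $\fint_Dg^p\le\mu^p$, and Jensen's inequality for $d/R$, we infer that
\begin{equation}\label{tr4}
\begin{gathered}
\int_D(\hat\vp-\vp_D)\le cA\rho\mu^{1-p}\int_D\hat g^p,\\
\int_DH^+\Big(\frac{|\na\vp_D|}{w}+\frac{\hat\vp-\vp_D}{w\rho}\Big)\le c\int_D\Big(g^p+H^+\Big(\frac dR\Big)\Big).
\end{gathered}
\end{equation}
Let $\tilde\vp=\hat\vp+\sum_{D\text{ good}}\theta_D(\vp_D-\hat\vp)$. Since $\rho\mu^{1-p}\le h^{1+\delta}$, we obtain \eqref{tr1} from \eqref{tr3} and \eqref{tr4}. A point with $\sum_{D\text{ good}}\theta_D<1$ lies in a bad cube or in $\{a>2\rho^\alpha\}$, where $H^+\le3H^-$. At such a point $H^+(|\na\hat\vp|/w)\le cH^-(g)+cH^+(d/R)$. On good cubes $w\le2w_D$ and $\osc_D\zeta\le ch^\delta$. Thus \eqref{tr2} also follows from \eqref{tr3} and \eqref{tr4}. It implies $\tilde\vp\in W^{1,q}(\RR^n)$.
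\end{proof}

The construction preserves measurability in $t$, and we apply it componentwise to vector-valued functions. Next we prove a chain rule, which contains all the energy estimates we need. From now on $D$ denotes differentiation with respect to $y\in\RR^N$.

\begin{lemma}\label{chain}
Let $\Theta(z,y)$ be smooth and vanish for $z$ outside a compact subset of $Q_7$. Assume that $(1+|y|)^{l-2}|\pa_z^kD^l\Theta|$ is bounded for $k+l\le2$. Then
\[
\iint(\pa_t\Theta)(z,u)\,dz=\iint G\cdot\na[D\Theta(z,u)]\,dz.
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on the test functions. For small $h>0$ let $d_hu(x,t)=u(x,t+h)-u(x,t)$ and $G_h(x,t)=\fint_t^{t+h}G(x,s)\,ds$. Then $d_hu=h\dv G_h$, and by Jensen's inequality the integral of $(H_h^+)^*(z,|G_h|)$ over a compact set is at most $\iint_{Q_7}H^*(z,|G|)$. Let $\zeta\in C_0^\infty(Q_7)$ with $0\le\zeta\le1$.

Let $k\ge1$, let $v$ be a component of $\pm d_hu$, and apply Lemma~\ref{trunc} with $w=1$ to $\vp=\zeta\min\{(v/k-1)_+,1\}$. Here $\iint H_h^-(z,|\na\vp|)\le Ck^{-p}$. Since $\tilde\vp\ge0$ vanishes where $v\le k$, Young's inequality gives
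\[
\frac kh\iint\vp\le\frac1h\iint\tilde\vp v+Ck^{1-p}\le k\iint H_h^+(z,|\na\tilde\vp|)+Ck^{-\frac1q}\le Ck^{-\frac1q}.
\]
Summing over dyadic levels we find, for every compact $S\subset Q_7$ and all large $k$,
\begin{equation}\label{tail}
\frac1h\iint_{S\cap\{|d_hu|>k\}}|d_hu|\le Ck^{-\frac1q}.
\end{equation}

Now let $\theta\in C^\infty(\RR^N)$ be convex with $D\theta$ and $D^2\theta$ bounded. Let $\vp=\zeta D\theta(u)$, and let $\tilde\vp_h$ be given by Lemma~\ref{trunc} with $w=1$. By \eqref{tr1} and \eqref{tail},
\[
\frac1h\iint|\vp-\tilde\vp_h||d_hu|\le C\big(kh^\delta+k^{-\frac1q}\big),
\]
so the left-hand side tends to zero with $h$. Moreover $\iint G_h\cdot\na\tilde\vp_h\to\iint G\cdot\na\vp$. Indeed, this holds for a smooth field $G'$ in place of $G$, because $\tilde\vp_h\to\vp$ in $L^1$. The difference is uniformly small if $\iint H^*(z,|G-G'|)$ is small, by \eqref{tr2} and the inequalities of Young and Jensen. Such $G'$ exist, as is seen by first truncating $G$ and then using $H^*(z,s)\le s^{p'}$. Letting $h\to0$ in the convexity inequality $\zeta\,d_h[\theta(u)]/h\ge\vp\cdot d_hu/h$ we obtain
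\[
\iint\zeta_t\theta(u)\le\iint G\cdot\na\vp.
\]
Backward differences give the opposite inequality.

Every $\theta\in C_0^\infty(\RR^N)$ is a difference of two such convex functions, since one may add a multiple of $(1+|y|^2)^{1/2}$. Sums of products $\zeta(z)\theta(y)$ approximate every compactly supported $\Theta$ in $C^2$. In the general case we multiply $\Theta$ by a cut-off function $\chi(y/k)$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{large}
There exists $\ep_1=\sigma/c\le1$ such that $\iint_{Q_6\cap\{|u|>M\}}e\le CM^{-\ep_1}$ for every $M\ge1$.
\end{lemma}

\begin{proof}
Let $\phi(s)=((1+s^2)^{-1/2}+1/k)^{-\ep_1}$, so that $0\le s\phi'\le\ep_1\phi$. Apply Lemma~\ref{chain} to $\zeta(z)\int_0^{|y|}s\phi(s)\,ds$, where $\zeta\ge0$ equals $1$ on $Q_6$. For small $\ep_1$, \eqref{G} gives
\[
\iint_{Q_6}\phi(|u|)e\le c\iint_{Q_7}(1+|u|)^{\ep_1}(|u|^2+|G||u|+f)\le C,
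\]
where we used H\"older's inequality and $\bar q>q$. Let $k\to\infty$.
\end{proof}

For $M\ge1$ we fix a smooth compactly supported map $T_M:\RR^N\to\RR^N$ with $T_M(y)=y$ for $|y|\le M$, $|T_M(y)|\le\min\{|y|,2M\}$ and $|DT_M|+M|D^2T_M|\le c$.

\section{A non-concentration estimate}
In this section $\tau>0$ is small, depending on $\mathit{data}$. We write $\rho=\rho_\tau$, $R=R_\tau$ and $\mu=\mu_\tau$, and define $k_0$ by $\tau^{k_0}=\tau\mu^{-p}$, so that $k_0$ depends only on $p,q,\alpha$. We consider finitely many $z_i=(x_i,t_i)\in Q_2$, $y_i\in\RR^N$ and $s_i,\omega_i>0$ with
\begin{equation}\label{family}
a(z_i)\le R^\alpha,\qquad\tau^{k_0}\le s_i\le R^2,\qquad\omega_i\ge\mu\rho,\qquad R^n\sum_is_i\omega_i\le\tau^{1+\frac\delta2}.
\end{equation}

\begin{lemma}\label{thin}
Assume \eqref{family}, and let $E$ be the set of those $z\in Q_3$ for which $|x-x_i|\le R$, $|t-t_i|\le s_i$ and $|u(z)-y_i|\le\omega_i$ for some $i$. Then $\iint_Ee\le C\tau^{\sigma/c}$.
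\end{lemma}

The proof occupies the whole section. We set
\[
K=\tau^{-\frac\delta8},\qquad M=\tau^{-\frac\delta{16q}},\qquad\gamma=1-\frac\delta{8(k_0+1)},\qquad h_j=2^{-j}\tau.
\]
Since $s_i\omega_i\ge\tau^{k_0+1}$ and $R^n\ge\tau$, there are at most $\tau^{-k_0-1}$ indices $i$, and
\begin{equation}\label{sum}
KR^n\sum_i(s_i\omega_i)^\gamma\le\tau^{1+\frac\delta4}.
\end{equation}
A large integer $l$, depending only on $n,N,p,q,\alpha,\nu,L$, will be fixed at the end. After that we choose a small $\ep=\sigma/c\le1/l$. Until then, the constants $c$ are independent of $l$ and $\ep$, while $C$ may depend on both. No constant depends on $\tau$, $j$ or the family \eqref{family}.

\subsection{Convex test functions}
With $\langle s\rangle=(1+s^2)^{1/2}$, let
\[
\eta_i(z)=\Big(1+\frac{|x-x_i|^4+|t-t_i|^2}{R^4}\Big)^{-\frac{n+2}4},\qquad b_i(z)=K\eta_i(z)\Big\langle\frac{t-t_i}{s_i}\Big\rangle^{-\gamma}.
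\]
Note that $R|\na\eta_i|+R^2|\pa_t\eta_i|\le c\eta_i$. For a unit vector $\vartheta\in\RR^N$ we define
\[
P_\vartheta(z,s)=1+\sum_ib_i(z)\Big\langle\frac{s-\vartheta\cdot y_i}{\omega_i}\Big\rangle^{-\gamma},\qquad
\psi(z,y)=N\fint_{S^{N-1}}\int_0^{\vartheta\cdot y}(\vartheta\cdot y-s)P_\vartheta(z,s)^\ep\,ds\,d\vartheta.
\]
The corresponding weight at time scale $h_j$ and at resolution $r\ge0$ in $\RR^N$ is
\[
W_j(z,y,r)=\bigg(1+K\sum_i\eta_i(z)\Big\langle\frac{|t-t_i|+h_j}{s_i}\Big\rangle^{-\gamma}\Big\langle\frac{|y-y_i|+r}{\omega_i}\Big\rangle^{-\gamma}\bigg)^\ep,
\]
and $W_j(z,y)=W_j(z,y,0)$. Both $P_\vartheta$ and $W_j^{1/\ep}$ are at most $\tau^{-k_0-2}$, so we may assume that
\begin{equation}\label{Wmax}
1\le P_\vartheta^\ep,\,W_j\le M^{\ep_1}\le M.
\end{equation}
It follows from the definition that $W_k\le W_j\le2^{l\ep}W_k\le2W_k$ for $k\le j\le k+l$, and that
\begin{equation}\label{W1}
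W_j(z,y,r)\le c^\ep\Big(1+\frac{|y-y'|+|r-r'|}{r+\mu\rho}\Big)^\ep W_j(z',y',r')
\end{equation}
whenever $|x-x'|\le3\sqrt nR$ and $|t-t'|\le2h_j$. Since $\gamma<1$, the mean of $\langle|\cdot|\rangle^{-\gamma}$ over a ball or a segment is comparable to its infimum there. With Jensen's inequality this gives
\begin{equation}\label{W2}
\fint_{B_1}W_j(z,y+r\xi)\,d\xi\le cW_j(z,y,r),\qquad\int_0^1W_j(z,y+s\xi)\,ds\le cW_j(z,y,|\xi|).
\end{equation}

We use the following operators in the time variable:
\[
A_jg(t)=\fint_{t-h_j}^{t+h_j}g(s)\,ds,\qquad\Delta_jg(t)=\int_0^{h_j}\frac{h_j-s}{2h_j^2}\big(g(t+s)-g(t-s)\big)\,ds.
\]
They satisfy $A_jg-g=h_j\pa_t\Delta_jg$ and $|\Delta_jg|\le A_j|g|$. The infinite product $\Pi_j=A_{j+1}A_{j+2}\cdots$ is the convolution with $h_j^{-1}\pi(t/h_j)$, where $\pi$ is a fixed smooth probability density supported in $[-1,1]$. Let $\psi_j=\Pi_j\psi$, so that $\psi_{j-1}=A_j\psi_j$.

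The error terms will be controlled by
\[
\Gamma=\frac{M^3}{\ep R}\min\{1,B\},\qquad\text{where}\quad B=\sum_ib_i\omega_i^\gamma.
\]
Since $a(z_i)\le R^\alpha$, we have $\int(1+aR^{-\alpha})\eta_i\,dx\le cR^n$ for every $t$. By \eqref{sum} this implies $\iint_{Q_7}(1+aR^{-\alpha})B\le c\tau^{1+\delta/4}$. As $R^{-p}\le R^{\alpha-q}=1/\tau$ and $M^{3q+1}\le\tau^{-\delta/4}$, we get
\begin{equation}\label{Gamma}
\iint_{Q_7}\Big(MH(z,\Gamma)+(R\Gamma)^q+\frac{R\Gamma}\tau\Big)\le C.
\end{equation}

\begin{lemma}\label{psi}
There is a constant $c_1$ of the same type as $c$ such that
\begin{equation}\label{hess}
|D^2\psi_j-W_jI|+|D^2(h_j\pa_t\psi_j)|+|D^2\Delta_j\psi_j|\le c_1\ep W_j
\end{equation}
at every $(z,y)$. If $\Xi$ is one of the functions $\psi_j-\frac12|y|^2$, $h_j\pa_t\psi_j$ and $\Delta_j\psi_j$, then $D\Xi(z,0)=0$ and
\begin{equation}\label{lower}
|\Xi|+|D\Xi|+R|\na_xD\Xi|\le c\ep R\Gamma\quad\text{for }|y|\le4M.
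\end{equation}
\end{lemma}

\begin{proof}
The kernels of $\Pi_j$, $h_j\pa_t\Pi_j$ and $\Delta_j\Pi_j$ are bounded by $c/h_j$, are supported in $[-2h_j,2h_j]$, and have integrals $1$, $0$ and $0$. We have
\[
D^2\psi(z,y)=N\fint_{S^{N-1}}P_\vartheta(z,\vartheta\cdot y)^\ep\,\vartheta\otimes\vartheta\,d\vartheta,\qquad N\fint_{S^{N-1}}\vartheta\otimes\vartheta\,d\vartheta=I.
\]
For $|s-t|\le2h_j$, the ratio $\varrho(s,\vartheta)=P_\vartheta((x,s),\vartheta\cdot y)/W_j(z,y)^{1/\ep}$ is at least $1/c$. Its mean over these $s$ and all $\vartheta$ is at most $c$, since $\gamma<1$ and hence $\fint|\vartheta_1|^{-\gamma}d\vartheta<\infty$. Now \eqref{hess} follows from $|\varrho^\ep-1|\le c\ep\varrho$.

By \eqref{Wmax} we have $P_\vartheta^\ep-1+R|\na_xP_\vartheta^\ep|\le c\min\{M,P_\vartheta-1\}$. The integral of this over $|s|\le4M$ is at most $cM^2\min\{1,B\}$. The mean of $B$ over $[t-2h_j,t+2h_j]$ is at most $cB(z)$, and \eqref{lower} follows.
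\end{proof}

Choose cut-off functions $\zeta\in C_0^\infty(Q_4)$ and $\zeta_1\in C_0^\infty(Q_6)$ with $\zeta=1$ on $Q_3$, $|\na\zeta|\le2$ and $\zeta_1=1$ on $Q_5$. Let $v=\zeta_1T_M(u)$. By Lemma~\ref{chain},
\begin{equation}\label{veq}
v_t=\dv\bar G+\bar g\quad\text{in }Q_5,\qquad|\bar G|\le c|G|,\qquad|\bar g|\le cM^{-1}e1_{\{|u|>M\}}.
\end{equation}
We set
\[
U_j(z)=W_j(z,v(z)),\qquad X_j=\iint\zeta U_je\,dz,\qquad Y_j=\iint\zeta(\pa_t\psi_j)(z,v)\,dz.
\]

\begin{lemma}\label{XY}
We have $Y_0\le C$, $X_j\le cY_j+C$ and $\big|\iint\zeta(\pa_t\Delta_j\psi_j)(z,v)\big|\le c\ep X_j+C$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{lower} and \eqref{Gamma}. Apply Lemma~\ref{chain} to $\zeta\psi_j(z,T_M(y))$ and to $\zeta(\Delta_j\psi_j)(z,T_M(y))$. By \eqref{lower}, the terms that contain a derivative of $\zeta$ or the mixed derivative $\na_xD$ are bounded by
\[
c\iint_{Q_4}\big(|u|^2+R\Gamma+|G|(|u|+\Gamma)\big)\le C.
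\]
In the remaining term, the set $\{|u|>M\}$ contributes at most $cM^{\ep_1}\iint_{Q_4\cap\{|u|>M\}}e\le C$, by \eqref{Wmax} and Lemma~\ref{large}. Hence \eqref{hess} gives the third claim, and also
\[
Y_j\ge\iint\zeta U_jG\cdot\na u-c\ep X_j-C\ge\Big(\frac1c-c\ep\Big)X_j-\iint\zeta U_jf-C.
\]
Since $\omega_i\ge\tau$, \eqref{sum} gives $\iint_{Q_7}U_j^{1/\ep}\le c+cKR^n\sum_is_i^\gamma\le c$. Thus $\iint\zeta U_jf\le C$ for $\ep\le\sigma/2$, and the second claim follows.
\end{proof}

\subsection{Comparison of consecutive time scales}
Fix $k\ge0$, let $k<j\le k+l$, and write $H^\pm=H^\pm_{h_k}$. We define
\[
r_j(z)=\fint_{t-h_j}^{t+h_j}|v(x,s)-v(z)|\,ds,\qquad w_j(z)=W_j(z,v(z),r_j(z)),
\]
and
\[
Z_j=\iint\zeta w_j(H^+)^*(z,|\Delta_j\bar G|)\,dz.
\]
We have $w_j\le U_j$, and \eqref{W1} implies
\begin{equation}\label{moment}
\fint_{t-h_j}^{t+h_j}\Big(\frac{w_j(x,t)}{U_j(x,s)}\Big)^{\frac1\ep}ds\le c.
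\end{equation}

\begin{lemma}\label{step}
For every $\kappa\in(0,1)$ we have $Y_j-Y_{j-1}\le c\ep(\ep+\kappa)X_j+c(\kappa)\ep Z_j+C$.
\end{lemma}

\begin{proof}
For a function $\Xi(z,y)$ let
\[
\mJ[\Xi]=\frac1{h_j}\iint\zeta(z)\fint_{t-h_j}^{t+h_j}\big(\Xi(z,v(x,s))-\Xi(z,v(z))\big)\,ds\,dz.
\]
We interchange $s$ and $t$, and use $|\zeta(x,s)-\zeta(x,t)|\le ch_j$, \eqref{lower} and \eqref{Gamma}. For $\Xi=\psi_j$ and $\Xi=h_j\pa_t\psi_j$ this gives
\[
\Big|\mJ[\Xi]-\frac1{h_j}\iint\zeta(A_j\Xi-\Xi)(z,v)\Big|\le C.
\]
Therefore $\mJ[\psi_j]\le c\ep X_j+C$ by Lemma~\ref{XY}, and $Y_j-Y_{j-1}\le-\mJ[h_j\pa_t\psi_j]+C$ because $\psi_{j-1}=A_j\psi_j$. With
\[
\Psi=\psi_j+\frac{h_j\pa_t\psi_j}{4c_1\ep}
\]
we conclude that
\begin{equation}\label{st1}
Y_j-Y_{j-1}\le c\ep^2X_j-4c_1\ep\mJ[\Psi]+C.
\end{equation}
By \eqref{hess} we have $\frac12W_jI\le D^2\Psi\le2W_jI$. We use this convexity to bound $\mJ[\Psi]$ from below.

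\textbf{The test function.} For a small $\kappa_0=1/c$ let
\[
\vp(z)=\fint_{B_1}D\Psi\big(z,v(z)+\kappa_0r_j(z)\xi\big)\,d\xi.
\]
By \eqref{W1}, $W_j(z,v,r)\le c(r'/r)^{1/2}W_j(z,v,r')$ for $r\le r'$. Hence \eqref{W2} gives $|\vp-D\Psi(z,v)|\le c\kappa_0^{1/2}w_jr_j$. The quantity
\[
\Psi(z,y)-\Psi(z,v)-D\Psi(z,v)\cdot(y-v)
\]
is at least $c^{-1}W_j(z,v,|y-v|)|y-v|^2$, again by \eqref{W1}. If $|y-v|\ge r_j/2$, it is thus at least $c^{-1}w_jr_j|y-v|$. Taking $y=v(x,s)$, we see that its mean over $|s-t|<h_j$ is at least $c^{-1}w_jr_j^2$. For small $\kappa_0$ this absorbs the error made in replacing $D\Psi(z,v)$ by $\vp$, so that
\begin{equation}\label{st2}
\mJ[\Psi]\ge\frac1{h_j}\iint\zeta\vp\cdot(A_jv-v).
\end{equation}

\textbf{Estimates for $\vp$.} Let $|t|<16$. The function $\vp(\cdot,t)$ vanishes outside $B_6$, and Lemma~\ref{psi} gives $|\vp|\le cM^{1+\ep_1}$ and $|\vp|\le|v|+cR\Gamma$. Since $|\na r_j|\le|\na v|+A_j|\na v|$, it follows from \eqref{W2} and \eqref{lower} that
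\[
|\na\vp|\le w_jg,\qquad\text{where}\quad g=c\big(|\na v|+A_j|\na v|+\Gamma1_{Q_7}\big).
\]
Jensen's inequality gives $\iint H^-(z,g)\le C$. The function $H^-(z,\cdot)^{1/p}$ is convex. By the inequalities of Jensen and H\"older and by \eqref{moment}, we have in $Q_4$
\[
w_jH^-(z,A_j|\na v|)\le cw_j\big(A_je^{\frac1p}\big)^p\le cw_jA_j(U_je)\big(A_jU_j^{-\frac1{p-1}}\big)^{p-1}\le cA_j(U_je).
\]
Together with $w_j\le U_j\le M$, $Mh_j\le1$ and \eqref{Gamma}, this shows that
\begin{equation}\label{st3}
\iint\zeta w_jH^-(z,g)\le cX_j+C.
\end{equation}

\textbf{Conclusion.} Consider a cube of side $3\rho_{h_k}$ on which the mean of $g^p$ is at most $\mu_{h_k}^p$. By Morrey's inequality, $v$ and $r_j$ oscillate there by at most $c\mu_{h_k}\rho_{h_k}\le c\mu\rho$. By \eqref{W1}, $w_j$ varies on the cube by a factor of at most $c^\ep\le2$. So Lemma~\ref{trunc} applies with $h=h_k$, $w=w_j$ and $A=cM^2$. By \eqref{tr1}, replacing $\vp$ by $\tilde\vp$ in \eqref{st2} costs at most $C2^lM^{2q+3}\tau^\delta\le C$. By \eqref{veq},
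\[
h_j^{-1}(A_jv-v)=\dv\Delta_j\bar G+\Delta_j\bar g\quad\text{in }Q_4,
\]
and on almost every time slice we may test this with $\zeta\tilde\vp\in W^{1,q}_0(B_4)$. As $|\tilde\vp|\le|\vp|$, the term containing $\bar g$ is bounded by Lemma~\ref{large}, and the term containing $\na\zeta$ is at most $c\|\vp\|_{L^q(Q_4)}\|G\|_{L^{q'}(Q_5)}\le C$. Young's inequality, \eqref{tr2} and \eqref{st3} now give
\[
-\mJ[\Psi]\le\iint\zeta w_j\frac{|\na\tilde\vp|}{w_j}|\Delta_j\bar G|+C\le c\kappa X_j+c(\kappa)Z_j+C.
\]
The claim follows from \eqref{st1}.
\end{proof}

We need the following Littlewood--Paley inequality, see \cite[Theorem B]{DR}. For the dyadic dilates of a compactly supported kernel of bounded variation and mean zero, the associated square function is bounded on $L^s(\RR)$ for $1<s<\infty$. This applies to $Sg=(\sum_j|\Delta_jg|^2)^{1/2}$. Let $\Phi$ be the conjugate of $s^p+bs^q$, where $b\ge0$. The Marcinkiewicz interpolation argument gives $\int\Phi(Sg)\le c\int\Phi(|g|)$, uniformly in $b$. By convexity $\Phi(|\Delta_jg|)\le\Phi(Sg)|\Delta_jg|/Sg$, and therefore
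\begin{equation}\label{LP}
\sum_{j=k+1}^{k+l}\int_\RR\Phi(|\Delta_jg|)\,dt\le c\sqrt l\int_\RR\Phi(|g|)\,dt.
\end{equation}

\begin{lemma}\label{square}
We have $\sum_{j=k+1}^{k+l}Z_j\le c\sqrt lX_k+C$.
\end{lemma}

\begin{proof}
Fix $x\in B_4$ and an interval $I$ of length $h_k$ that meets $(-16,16)$. Take $b=\max_{3I}a(x,\cdot)+\rho_{h_k}^\alpha$. Then $(H^+)^*\le c\Phi$ on $I$ and $\Phi(|\bar G|)\le ce$ on $3I$. For $i\ge0$ let $E_i=\{s\in3I:U_k(x,s)\ge2^{i-2}\}$.

Let $t\in I$ and $2^i\le w_j(x,t)<2^{i+1}$. For $s\in3I\setminus E_i$ we have $w_j(x,t)/U_k(x,s)>4$. Since $U_j^{1/\ep}\le2^lU_k^{1/\ep}$ and we may assume $1/\ep\ge\max\{l,q\}$, \eqref{moment} gives
\[
\fint_{t-h_j}^{t+h_j}1_{E_i^c}(s)\Big(\frac{w_j(x,t)}{U_k(x,s)}\Big)^{q-1}ds\le c2^l4^{q-1-\frac1\ep}\le c2^{-l}.
\]
The function $\Phi^{1/q'}$ is comparable to a convex function, because $\Phi(s)^{1/q'}/s$ is nondecreasing and $\Phi$ is doubling. By the inequalities of Jensen and H\"older we get, at the time $t$,
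\[
w_j\Phi\big(A_j(1_{E_i^c}|\bar G|)\big)\le cw_j\big(A_j(1_{E_i^c}e^{1/q'})\big)^{q'}\le c2^{-\frac l{q-1}}A_j(U_ke).
\]
Consequently
\[
w_j\Phi(|\Delta_j\bar G|)\le c\sum_{i\ge0}2^i\Phi\big(|\Delta_j(1_{E_i}\bar G)|\big)+c2^{-\frac l{q-1}}A_j(U_ke)\quad\text{on }I.
\]
Since $\sum_i2^i1_{E_i}\le8U_k$, \eqref{LP} implies $\sum_j\int_Iw_j\Phi(|\Delta_j\bar G|)\le c\sqrt l\int_{3I}U_ke$. We multiply by $\max_I\zeta(x,\cdot)$, sum over a partition into such intervals and integrate in $x$. The oscillation of $\zeta$ contributes at most $CMh_k\le C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thin}]
For $k<j\le k+l$ we have $X_j\le2X_k\le c(Y_k)_++C$. Lemmas~\ref{step} and~\ref{square} give
\[
Y_{k+l}\le Y_k+c\ep l\big(\ep+\kappa+c(\kappa)l^{-\frac12}\big)(Y_k)_++C.
\]
Let $\theta=\delta/(64k_0)$. We choose first $\kappa$, then $l$, and finally $\ep=\sigma/c$, so that
\[
(Y_{k+l})_+\le(1+\theta\ep l)(Y_k)_++C.
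\]
Let $J$ be the least multiple of $l$ with $h_J\le\tau^{k_0}$. Then $J\le l+2k_0\log(1/\tau)$, and iteration starting from $Y_0\le C$ yields
\[
X_J\le CJ\exp(\theta\ep J)\le CJK^{\frac\ep4}\le CK^{\frac\ep2}.
\]
On $E\cap\{|u|\le M\}$ we have $U_J\ge K^\ep/c$. With Lemma~\ref{large} we conclude that $\iint_Ee\le CK^{-\ep/2}+CM^{-\ep_1}\le C\tau^{\sigma/c}$.
\end{proof}

\section{Reverse H\"older inequalities}
Let $\La$ be large, depending on $\mathit{data}$. Define $\tau$ by $\mu_\tau^p=\La$, and again write $\rho,R,\mu$ for $\rho_\tau,R_\tau,\mu_\tau$. With $c_0=4^{-1/\alpha}/100$ we set
\[
\la(z)=\Big(\frac\La{a(z)+\rho^\alpha}\Big)^{\frac1q}\le\mu,\qquad\bar r(z)=c_0\min\big\{(a(z)+\rho^\alpha)^{\frac1\alpha},1\big\}.
\]
We treat both phases at once, using the intrinsic cylinders
\[
Q_s^\La(z)=B_s(x)\times\Big(t-\frac{\la(z)^2}\La s^2,\,t+\frac{\la(z)^2}\La s^2\Big)\subset Q_s(z),\qquad\kappa Q_s^\La(z)=Q_{\kappa s}^\La(z).
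\]
On $Q_{100\bar r(z)}(z)$ the function $a+\rho^\alpha$ differs from its value at $z$ by a factor of at most $2$, and $\La/2\le H(\cdot,\la(z))\le3\La$ there. In particular, if $s\le\bar r(z)$, $s'\le2s$ and $Q^\La_{s'}(z')$ meets $Q_s^\La(z)$, then $Q^\La_{s'}(z')\subset5Q_s^\La(z)$. Thus Vitali's covering lemma holds with the factor $5$ for the cylinders with $s\le\bar r(z)$.

\begin{lemma}\label{RH}
Let $z_0\in Q_2$, $s\le\bar r(z_0)$, $\la=\la(z_0)$ and $Q=Q_s^\La(z_0)$. Assume that $\fiint_Qe\le\La$, and let $u_Q$ be the mean of $u$ over $Q$. Then there exists $\theta=\theta(n,p,q)\in(0,1)$ such that
\begin{align}
\fiint_Q|u-u_Q|&\le c\la s,\label{rh1}\\
\fiint_{\frac12Q}e&\le c\La^{1-\theta}\Big(\fiint_Q\min\{e,\La\}\Big)^\theta+c\fiint_Qf.\label{rh2}
\end{align}
Moreover, for $1\le M\le\la s$ we have
\begin{equation}\label{rh3}
\fiint_{\frac12Q}e\le\frac{cM}{\la s}\La+c\fiint_Q\big(f+e1_{\{|u|>M\}}\big).
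\end{equation}
\end{lemma}

\begin{proof}
We map $Q$ affinely onto $Q_1$ and set $\hat u=(u-u_Q)/(\la s)$, $\hat G=\la G/\La$, $\hat e=e/\La$ and $\hat f=f/\La$. Then $\hat u_t=\dv\hat G$ and
\[
|\na\hat u|\le c(\hat e^{1/q}+\hat e^{1/p}),\qquad|\hat G|\le c(\hat e^{1/p'}+\hat e^{1/q'}).
\]
Let $b=\fiint_{Q_1}\min\{\hat e,1\}$. H\"older's inequality on $\{\hat e\le1\}$ and on $\{\hat e>1\}$ gives
\[
\|\na\hat u\|_{L^1}+\|\hat G\|_{L^1}\le cb^{1/q},\qquad\|\na\hat u\|_{L^p}+\|\hat G\|_{L^{q'}}\le c.
\]
By the equation, a smoothly weighted spatial mean of $\hat u$ oscillates in time by at most $c\|\hat G\|_{L^1}$. Poincar\'e's inequality on time slices then gives $\|\hat u\|_{L^1}\le cb^{1/q}$ and $\|\hat u\|_{L^p}\le c$. This proves \eqref{rh1}.

Let $\eta\in C_0^\infty(Q_1)$ be a cut-off function that equals $1$ on $Q_{1/2}$, and let $S=\sup_t\int|\eta\hat u|^2dx<\infty$. Lemma~\ref{chain}, applied to $\eta^2|y|^2$ times a function of $t$, gives
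\[
S+\iint\eta^2\hat e\le c\iint(|\hat u|+|\hat G|)|\eta\hat u|+c\iint\hat f\le c\|\eta\hat u\|_{L^q}+c\iint\hat f.
\]
By the parabolic Sobolev inequality $\|\eta\hat u\|_{L^{\bar q}}\le cS^{1/(n+2)}$. It follows that $S\le c$ and $\|\eta\hat u\|_{L^{\bar q}}\le c$. Interpolation between $L^1$ and $L^{\bar q}$ gives $\|\eta\hat u\|_{L^q}\le cb^\theta$, which proves \eqref{rh2}.

For \eqref{rh3} we apply Lemma~\ref{chain} to $\eta^2|T_M(y)|^2$ in the original variables. The derivatives of $\eta$ contribute at most $cMs^{-1}\fiint_Q|G|+cM^2\La/(\la s)^2$ to the mean value, and $\fiint_Q|G|\le c\La/\la$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}
For large $\La$ we consider the exceptional set
\[
\mB(\La)=\Big\{z\in Q_2:\fiint_{Q^\La_{\bar r(z)}(z)}e>10^{-n-2}\La\Big\}.
\]
Outside $\mB(\La)$ we use a stopping time argument. On $\mB(\La)$ we use Lemma~\ref{thin}.

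\subsection{Stopping time argument}
Let $z\in Q_2\setminus\mB(\La)$ be a parabolic Lebesgue point of $e$ with $e(z)>\La$. The mean of $e$ over $Q_s^\La(z)$ is at most $\La$ for $\bar r(z)/10\le s\le\bar r(z)$. Let $s\le\bar r(z)/10$ be the largest radius at which it equals $\La$, and let $Q=Q_{2s}^\La(z)$. For a small $\kappa=1/c$, \eqref{rh2} implies
\[
\iint_{5Q}e\le c\La|Q|\le c\La\big|Q\cap\{e>\kappa\La\}\big|+c\iint_{Q\cap\{f>\kappa\La\}}f.
\]
Since $\La|Q|\le C$ and $\la(z)\ge\La^{1/q}/C$, we also have $s\le C\La^{-1/c}$. Let $\zeta\in C_0^\infty(Q_2)$ be a cut-off function with $\zeta=1$ on $Q_1$. Its oscillation on $5Q$ is at most $C\La^{-1/c}$. Summing over a Vitali subfamily, we obtain
\begin{equation}\label{good}
\iint_{\{e>\La\}\setminus\mB(\La)}\zeta e\le c\La\iint_{\{e>\kappa\La\}}\zeta+C\La^{-\sigma/c}.
\end{equation}

\subsection{Covering the exceptional set}
We claim that
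\begin{equation}\label{bad}
\iint_{\mB(\La)}e\le C\La^{-\sigma/c}.
\end{equation}
By Vitali's lemma, the union of the cylinders $Q^\La_{\bar r(z)}(z)$ with $z\in\mB(\La)$ has measure at most $C/\La$. Hence, up to a null set, $\mB(\La)$ is covered by the sets $\mB(2^{j-1}\La)\setminus\mB(2^j\La)$, $j\ge1$. So it suffices to prove \eqref{bad} with $\mB(\La/2)\setminus\mB(\La)$ in place of $\mB(\La)$.

Choose finitely many points $z_i$ in this set such that, with $r_i=\bar r(z_i)$, $\la_i=\la(z_i)$ and $Q^i=Q^\La_{r_i}(z_i)$, the cylinders $\frac1{10}Q^i$ are disjoint and the cylinders $\frac12Q^i$ cover the set. Intersecting cylinders $Q^i$ have comparable dimensions, so their overlap is bounded. Since $z_i\notin\mB(\La)$, Lemma~\ref{RH} applies to $Q^i$. Both $\bar r$ and $\la^2/\La$ are nonincreasing in $\La$, so $Q^i$ is contained in the corresponding cylinder at the level $\La/2$. Since $z_i\in\mB(\La/2)$, we get
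\begin{equation}\label{meas}
\sum_i|Q^i|\le\frac C\La,\qquad\text{and hence}\qquad\sum_i\iint_{Q^i}f\le C\La^{-\frac\sigma2}.
\end{equation}

First consider the indices with $a(z_i)>R^\alpha$. For these $\la_ir_i\ge(\La\tau)^{1/q}/C$. By \eqref{qbounds}, $\La\tau=\La^{1-2(q-p)/(\alpha p)}$ is a positive power of $\La$. We apply \eqref{rh3} with $M=(\La\tau)^{1/(2q)}$. By \eqref{meas} and Lemma~\ref{large}, the sum of $\iint_{\frac12Q^i}e$ over these indices is at most $C\La^{-\sigma/c}$.

For the remaining indices we have $c_0\rho\le r_i\le R$ and $\la_ir_i\ge c_0\mu\rho$. Let
\[
y_i=u_{Q^i},\qquad s_i=\frac{\la_i^2r_i^2}\La,\qquad\omega_i=\tau^{-\frac\delta4}\la_ir_i.
\]
By \eqref{meas} and \eqref{gap},
\[
R^n\sum_is_i\omega_i\le c\tau^{-\frac\delta4}R^n\mu\rho^{1-n}\sum_i|Q^i|\le C\tau^{-\frac\delta4}\mu^{1-p}\rho^{1-n}R^n\le C\tau^{1+\frac{3\delta}4}.
\]
Thus \eqref{family} holds for large $\La$. By \eqref{rh1}, the set $E$ of Lemma~\ref{thin} satisfies $|Q^i\setminus E|\le c\tau^{\delta/4}|Q^i|$. Therefore
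\[
\sum_i\iint_{Q^i}\min\{e,\La\}\le c\iint_Ee+C\tau^{\frac\delta4}\le C\La^{-\sigma/c}.
\]
Finally \eqref{rh2}, H\"older's inequality for sums and \eqref{meas} give
\[
\sum_i\iint_{\frac12Q^i}e\le c\Big(\La\sum_i|Q^i|\Big)^{1-\theta}\Big(\sum_i\iint_{Q^i}\min\{e,\La\}\Big)^\theta+C\La^{-\frac\sigma2}\le C\La^{-\sigma/c}.
\]
This proves \eqref{bad}.

\subsection{The gradient estimate}
By \eqref{good} and \eqref{bad}, after enlarging $C$, we have
\[
\iint_{\{e>\La\}}\zeta e\le c\La\iint_{\{e>\kappa\La\}}\zeta+C\La^{-\sigma/c}\quad\text{for every }\La\ge1.
\]
Let $\ep=\ep_0\sigma$ with a small $\ep_0=1/c$. We multiply by $\ep\La^{\ep-1}$ and integrate over $(1,k)$. Fubini's theorem gives
\[
\iint\zeta e\min\{e,k\}^\ep\le c\ep\iint\zeta\min\{e/\kappa,k\}^{1+\ep}+C\le\frac{c\ep}{\kappa^2}\iint\zeta e\min\{e,k\}^\ep+C.
\]
The last integral is finite and can be absorbed if $\ep_0$ is small. Letting $k\to\infty$ proves Theorem~\ref{main}.\qed

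\section{The proof of Theorem~\ref{sharp}}
In this section $q\ge q_*$, $m=q-\alpha>p$, and the constants $c,c_2,c_3,c_4$ depend only on $n,p,q,\alpha$. Other notation is introduced anew. Let
\[
d=\frac{m-n}{q-1}\in(0,1),\qquad\beta=\big(p-n-d(p-1)\big)_+,
\]
\[
\beta_1=m-p-\frac{\beta(m-2)}2,\qquad\beta_2=q-p-\frac{\beta(q-2)}2.
\]
If $\beta>0$, a computation shows that
\[
\beta_1=\frac m{2(q-1)}\Big((q-p)\Big(n+1-\frac{2n}m\Big)-\alpha(p-1)\Big).
\]
So in any case $\beta_1\ge0$, and $\beta_1>0$ if $q>q_*$. Moreover $\beta_2/(q-2)>\beta_1/(m-2)$, so that $\beta_2>0$.

\subsection{Construction of the coefficient}
A \emph{cascade} has finitely or infinitely many generations $k=0,1,\dots$. It is determined by $M\ge1$, $R_0\le1$ and integers $K_k$ divisible by $25$ with $K_k\le K_{k+1}\le K_k^2$. We set
\[
R_{k+1}=r_k=\frac{R_k}{K_k},\qquad\rho_k=(R_k^mM^{2-q})^{\frac12},\qquad\tau_k=K_k^{c_3}\rho_k^2,
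\]
and require for every generation that
\begin{equation}\label{adm}
K_k\ge c_2100^k,\qquad K_k\ge\log\frac1{\rho_k},\qquad M^{\beta_2}R_k^{-\beta_1}\ge K_k^{c_2}.
\end{equation}
We shall choose first $c_3$ and then $c_2\ge c_3$ large. Until then, $c$ does not depend on these two constants. Since $\beta_1\le m-2$ and $\beta_2\le q-2$, we have $\rho_k^2\le K_k^{-c_2}R_k^2$. Hence $\rho_k\le r_k/4$ and $\tau_k\le R_k^2$.

A \emph{cell} of generation $k$ is a box with affine coordinates $\xi\in[0,5]^n$. Its edges have length $R_k$, except that for $k\ge1$ the edge in the $\xi_1$-direction has length $R_{k-1}/5$. There is one cell of generation $0$. Every cell contains the two \emph{plates}
\[
P^+=[1,4]\times[1,2]\times[1,4]^{n-2},\qquad P^-=[1,4]\times[3,4]\times[1,4]^{n-2}.
\]
The box $[3,4]\times[2,3]\times[1,4]^{n-2}$ between them is tiled by cells of generation $k+1$, the children. A child is oriented so that, in its own coordinates, the face $\xi_1=0$ lies on the plate $P^+$ of the parent and the face $\xi_1=5$ lies on the plate $P^-$ of the parent.

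Plates are joined by segments, called \emph{links}. The \emph{bridge} $\{2\}\times[2,3]\times\{\frac52\}^{n-2}$ joins the two plates of a cell. For $k\ge1$, the \emph{leads} $[0,1]\times\{\frac32\}\times\{\frac52\}^{n-2}$ and $[4,5]\times\{\frac72\}\times\{\frac52\}^{n-2}$ join $P^+$ and $P^-$ to the parent's plate of the same sign. We refer to plates and links as objects. By inspection,
\begin{equation}\label{sep}
\dist(O,O')\ge R_k/25
\end{equation}
for distinct objects of generations $k\le k'$, unless they are a link and one of its end plates.

In the middle of each link of generation $k$ we place a set $E$ of diameter $r_k$. It is the step in the construction of the two-piece self-similar Cantor set of dimension $d$ at which the intervals have length comparable to $\rho_k$. For $y$ in an object of generation $k$ let
\[
\omega(y,t)=\frac{r_k}4\ \text{ on a plate},\qquad\omega(y,t)=\max\Big\{\frac14\min\{r_k,\dist(y,E)\},\varrho(t)\Big\}\ \text{ on a link}.
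\]
Here $\varrho(t)\in[0,\rho_k]$ depends on the link. We say that the link is \emph{off} if $\varrho=0$ and \emph{on} if $\varrho=\rho_k$. The coefficient is
\[
a(x,t)=b(x,t)^\alpha+a_0(t),\qquad b(x,t)=\sup_y\big(\omega(y,t)-|x-y|\big)_+,
\]
where the supremum runs over all objects and their points. The small Lipschitz function $a_0$ is chosen below.

The cascade runs through consecutive stages $k=0,1,\dots$. Stage $k$ consists of two periods of length $\tau_k$. In the first period we operate the bridges of generation $k+1$, and in the second the leads of generation $k+1$. This means that $\varrho$ grows linearly from $0$ to $\rho_{k+1}$ in the first third of the period, is constant in the middle third, and returns linearly to $0$. At all other times a link is off. Since $\rho_{k+1}^2\le\tau_k$, we have $|\varrho(t)-\varrho(s)|\le(3|t-s|)^{1/2}$. As $b$ is $1$-Lipschitz in $x$, it follows that $a\in C^{\alpha,\alpha/2}$.

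In the first period of stage $k$, a \emph{group} is either a single plate of generation $k$ or the union of the two plates of a cell of generation $k+1$. In the second period, a group is the union of a plate of generation $k$ and the children's plates of the same sign. Thus the operated links connect each group, and every other link that touches a group is off and has exactly one end in it.

\begin{lemma}\label{cap}
Let $\mG$ be a group in stage $k$, and write $K=K_k$ and $R=R_k$. There is a Lipschitz function $\chi$ with $1_\mG\le\chi\le1$, supported in the cell of generation $0$, such that $b|\na\chi|=0$ throughout the period and
\begin{equation}\label{off}
\big|\{\chi>0\}\setminus\mG\big|\le\frac{c|\mG|}K,\qquad\int|\na\chi|^p\le K^cR^{n-p}\Big(\frac R{\rho_k}\Big)^\beta.
\end{equation}
In the middle third of the period, every $v\in W^{1,q}$ satisfies
\begin{equation}\label{on}
\big(\osc_\mG v\big)^q\le K^cR^{m-n}\int\chi^qa|\na v|^q.
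\end{equation}
The sets $\{\chi>0\}$ that belong to one period have bounded overlap.
\end{lemma}

\begin{proof}
At most $K^c$ objects touch $\mG$, and their generations $k'$ lie in $\{k,k+1,k+2\}$. Up to factors $K^c$, their dimensions and $r_{k'}$ are comparable to $R$, and $\rho_{k'}$ is comparable to $\rho_k$. Consider one of these links, with parameters $r=r_{k'}$ and $\rho=\rho_{k'}$. Use coordinates $(x_1,x')$ in which it lies on the $x_1$-axis.

Suppose that the link is off. Let $\Phi$ be the distribution function of the normalized length measure on $E$, and let
\[
\phi(x)=\fint_{x_1-|x'|}^{x_1+|x'|}\Phi(s)\,ds\quad\text{for }|x'|\le r.
\]
This function is locally constant on $\{|x'|<\dist(x_1,E)\}$, a set that contains the balls $B_{\omega(y,t)}(y)$ centered on the link. It equals $0$ or $1$ where $\dist(x_1,E)\ge r$, and we orient the axis so that it equals $1$ at the end in $\mG$. We have $|\na\phi|\le cr^{-d}\max\{|x'|,\rho\}^{d-1}$ and $\int|\na\phi|\,dx_1\le c$. Hence
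\[
\int_{\{|x'|<r\}}|\na\phi|^p\le c\int_0^r\big(r^{-d}\max\{s,\rho\}^{d-1}\big)^{p-1}s^{n-2}\,ds\le cr^{n-p}\Big(\frac r\rho\Big)^\beta\log\frac r\rho.
\]
For every object $O$ that touches $\mG$, with generation $k'$, take the function $\min\{1,(2-2\dist(x,O)/r_{k'})_+\}$, and multiply it by $\phi$ if $O$ is a link that is not operated. Let $\chi$ be the maximum of these functions. By \eqref{sep}, on a ball $B_{\omega(y,t)}(y)$ we have $\chi=1$ if $y$ belongs to a plate or an operated link of the group, $\chi=\phi$ if $y$ belongs to another link touching the group, and $\chi=0$ otherwise. Thus $b|\na\chi|=0$. The bounds \eqref{off} and the bounded overlap follow from the construction and \eqref{adm}.

Suppose now that the link is on. Integrate $\na v$ along the curves $x_1\mapsto(x_1,\frac12\omega(x_1)\xi')$, on which $a\ge(\omega/2)^\alpha$, and average over $|\xi'|<1$. Since $(n-1+\alpha)/(q-1)=1-d$, H\"older's inequality bounds the difference between the means of $v$ over the two end discs by
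\[
c\Big(\int\chi^qa|\na v|^q\Big)^{\frac1q}\Big(\int\omega^{d-1}\,dx_1\Big)^{\frac{q-1}q}.
\]
For $\rho\le s\le r$, the $s$-neighbourhood of $E$ has length at most $cr^ds^{1-d}$. Therefore $\int\omega^{d-1}dx_1\le K^cR^d$, and we recall that $d(q-1)=m-n$. On a single plate, \eqref{on} follows from Morrey's inequality and $a\ge K^{-c}R^\alpha$. Any two plates of $\mG$ are connected through at most two links, and \eqref{on} follows.
\end{proof}

\subsection{Transfer of energy to small scales}
We require that $a_0>0$ during every period, and that $a_0$ is so small that $a_0(M|\na\chi|)^{q-p}\le1$ for the finitely many functions $\chi$ of that period. Let $u\in L^q_tW^{1,q}_x$ solve
\[
u_t=\dv(|\na u|^{p-2}\na u+a|\na u|^{q-2}\na u)
\]
during the stages under consideration, and assume that $|u|\le M$. We write $u_\mG(t)$ for the mean of $u(\cdot,t)$ over $\mG$.

\begin{lemma}\label{equal}
Let $[t',t'']$ be a period of stage $k$, let $\mG$ be one of its groups, and let $K=K_k$. Then
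\begin{gather}
\fint_\mG|u(\cdot,t'')-u_\mG(t')|\le cMK^{-\frac12},\label{eq1}\\
3\int_{t'}^{t''}\!\!\int\chi^qH(z,|\na u|)\ge\int_\mG|u(\cdot,t')-u_\mG(t')|^2-\frac{cM^2|\mG|}K.\label{eq2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar u(t)$ be the mean of $u(\cdot,t)$ with the weight $\chi^q$, and let
\[
V(t)=\int\chi^q|u-\bar u|^2,\qquad\mathcal D(t)=\int\chi^qH(z,|\na u|),\qquad\mathcal E=M^p\int|\na\chi|^p.
\]
Note that $\int H(z,M|\na\chi|)\le2\mathcal E$. Testing with $\chi^q(u-\bar u)$ and with $\chi^q$, and using Young's inequality, we obtain
\begin{equation}\label{ode}
|V'+2\mathcal D|\le\mathcal D+c\mathcal E,\qquad M|\mG||\bar u'|\le K^{-1}\mathcal D+cK^q\mathcal E.
\end{equation}
By \eqref{off} and \eqref{adm}, if $c_2$ is large compared with $c_3$, then
\[
\tau_k\mathcal E\le K^{c+c_3}M^{2-\beta_2}R_k^{n+\beta_1}\le K^{-q-1}M^2|\mG|.
\]
It follows that $\int_{t'}^{t''}\mathcal D\le cM^2|\mG|$ and $|\bar u(t'')-\bar u(t')|\le cM/K$. At some time in the middle third, \eqref{on} gives
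\[
\big(\osc_\mG u\big)^q\le K^cR_k^mM^2\tau_k^{-1}=K^{c-c_3}M^q\le(M/K)^q,
\]
where the last inequality fixes $c_3$. At this time $V\le cM^2|\mG|/K$ by \eqref{off}, and by \eqref{ode} such a bound persists up to $t''$. Since $|\bar u-u_\mG|\le cM/K$, we get \eqref{eq1}. Integrating $3\mathcal D\ge-V'-c\mathcal E$ gives \eqref{eq2}.
\end{proof}

Let $J_k(t)$ be the mean of $u(\cdot,t)$ over all plates $P^+$ of generation $k$, minus its mean over all plates $P^-$ of generation $k$.

\begin{lemma}\label{cascade}
Assume that $J_0\ge M/4$ at the beginning of stage $0$. Let $S_k$ be the product of the cell of generation $0$ and the second period of stage $k$. Then, for every $\ep>0$,
\begin{equation}\label{blow}
\iint_{S_k}H(z,|\na u|)^{1+\ep}\ge\big(c^{-k-1}R_0^n\big)^{1+\ep}R_k^{-2\ep}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the value of $J_k$ at the beginning of stage $k$. By \eqref{eq1}, the following identities hold up to errors of at most $cMK_k^{-1/2}\le cc_2^{-1/2}10^{-k}M$. After the first period, $J_k=J$ and $J_{k+1}=0$. After the second period, $J_{k+1}=\theta J$, where $\theta=(1+3^{n-2}5^{-n})^{-1}>\frac12$ is the volume fraction of the parent plate in its group. For large $c_2$, induction gives $J\ge4^{-k-1}M$.

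The plates of generation $k$ have total volume at least $c^{-k-1}R_0^n$. At the beginning of the second period we have $J_k-J_{k+1}\ge J/2$. We sum \eqref{eq2} over the groups of this period and use the Cauchy--Schwarz inequality and \eqref{adm}. This yields $\iint_{S_k}H(z,|\na u|)\ge c^{-k-1}R_0^n$. Since $|S_k|\le\tau_k\le R_k^2$, H\"older's inequality gives \eqref{blow}.
\end{proof}

\subsection{Completion of the proof}
Let $\Om$ be a large ball. In both constructions below, the periods fill an interval $[0,t_\infty)$ with $t_\infty<\infty$. We let $a_0$ be nonincreasing, positive and as small as required before $t_\infty$, and zero afterwards. On $[0,t']$ with $t'<t_\infty$, the equation has standard $q$-growth. The problem with zero lateral boundary values therefore has a unique solution in $L^q(0,t';W_0^{1,q}(\Om))$, see \cite[Chapter 2]{Li}, and the usual energy estimate, maximum principle and $L^2$-contraction apply.

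\textbf{The case $q>q_*$.} We use one infinite cascade with $M=1$, $K_k=K^{k+1}$ and $R_0=K^{-c_4}$, so that $R_k=K^{-c_4-k(k+1)/2}$. Since $\beta_1>0$, \eqref{adm} holds if first $c_4$ and then $K$ are large. Let $F=0$, and let $u(\cdot,0)$ be the characteristic function of the plate $P^+$ of generation $0$. Then $0\le u\le1$, and the energy is finite up to $t_\infty$. For every $\ep>0$, the right-hand side of \eqref{blow} tends to infinity with $k$.

\textbf{The case $q=q_*$.} We run finite cascades $j=1,2,\dots$ one after another. Their cells of generation $0$ are disjoint and converge to a point of $\Om$, and $b$ is defined by the objects of all cascades. Cascade $j$ has the stages $k=0,\dots,j^2$ and the parameters
\[
K_k=K_{(j)},\qquad M=M_j=K_{(j)}^{c_2/\beta_2},\qquad R_0=K_{(j)}^{-j}.
\]
If $K_{(j)}$ grows fast enough, then \eqref{adm} holds and $M_j\ge8M_{j-1}$. Before stage $0$ of cascade $j$ we insert a period of length $\tau_0$ in which all links are off, the groups are the two plates $P^\pm$ of generation $0$, and the equation has the right-hand side
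\[
g_j=\frac{M_j}{2\tau_0}(1_{P^+}-1_{P^-}).
\]
We start from $u(\cdot,0)=0$. The maximum principle gives $|u|\le M_j$ until the end of cascade $j$. In the inserted period, $g_j$ adds at most $cM_j^2|\mG|/\tau_0$ to the first inequality in \eqref{ode}, so that still $\int\mathcal D\le cM_j^2|\mG|$. As in the proof of Lemma~\ref{equal}, the means of $u$ over $P^\pm$ change by $\pm M_j/2$, up to errors $cM_j/K_{(j)}$. Before this period we had $|J_0|\le M_j/4$. Thus $J_0\ge M_j/4$ after it, and Lemma~\ref{cascade} applies. For $k=j^2$, the right-hand side of \eqref{blow} is at least
\[
\big(c^{-j^2-1}K_{(j)}^{-jn}\big)^{1+\ep}K_{(j)}^{2\ep j^2},
\]
which tends to infinity with $j$ for every $\ep>0$.

The sum $\sum_j\|g_j\|_{L^1_tL^2_x}\le\sum_jM_jK_{(j)}^{-jn/2}$ is finite, so the energy of $u$ is finite. Integration in the $\xi_2$-direction gives $g_j=-\dv\mathbf F$, where $\mathbf F$ is supported in the cell of generation $0$ and $|\mathbf F|\le M_jR_0/\tau_0$. Define $F$ by $|F|^{p-2}F+a|F|^{q-2}F=\mathbf F$. Then $H(z,|F|)\le|\mathbf F|^{p'}$. For $\sigma\le1$, the $j$th inserted period contributes at most
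\[
K_{(j)}^cR_0^{\,n+m-(m-1)p'(1+\sigma)}
\]
to $\iint H(z,|F|)^{1+\sigma}$. By \eqref{qbounds} we have $m-p<n(p-1)$, so the exponent of $R_0=K_{(j)}^{-j}$ is positive for small $\sigma$. These contributions are therefore summable.

\textbf{Continuation beyond $t_\infty$.} We show that $u(t)$ converges in $L^2(\Om)$ as $t\uparrow t_\infty$. Suppose first that $u$ is bounded and that the source vanishes near $t_\infty$. In both constructions there is an open set $U$ of arbitrarily small measure such that, for $t$ near $t_\infty$, $b$ is independent of $t$ outside a compact subset of $U$. Let $0\le\eta\le1$ be a Lipschitz function that vanishes near this subset and equals $1$ outside $U$. On the support of $\eta$, the coefficient $a$ is then nonincreasing in time. Testing with $u-\eta u(s)$ gives, for $s$ near $t_\infty$,
\[
\sup_{s<t<t_\infty}\|u(t)-\eta u(s)\|_{L^2}^2\le\|u\|_{L^\infty}^2|U|+c(t_\infty-s)\Big(\int_\Om H((x,s),|\na u|)\,dx+C_\eta\Big).
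\]
The last term tends to zero along a sequence $s\uparrow t_\infty$, because the energy is integrable in time. This proves the convergence. In the case $q=q_*$ the argument applies to the solution with only the sources $g_1,\dots,g_j$. By the $L^2$-contraction, these solutions converge to $u$ in $L^\infty(0,t_\infty;L^2(\Om))$, so the conclusion also holds for $u$.

For $t\ge t_\infty$ all links are off and $F=0$. We continue $u$ up to $T=t_\infty+1$ by the $L^2$-gradient flow of the convex lower semicontinuous functional $\int_\Om(\frac1p|\na v|^p+\frac aq|\na v|^q)$, $v\in W_0^{1,p}(\Om)$. For every initial value in $L^2(\Om)$ this flow is continuous in $L^2(\Om)$ and has integrable energy, see \cite[Chapter III]{Br}. The resulting function is a weak solution in $\Om_T$. The sets $S_k$ lie in a compact subset of $\Om_T$, and Theorem~\ref{sharp} follows.\qed

\begin{remark}
If we freeze $a$ and set $F=0$ from a time $t'<t_\infty$ on, the solution belongs to $L^q(0,T;W^{1,q}(\Om))$, and the quantities in $\mathit{data}$ stay bounded as $t'\uparrow t_\infty$. Hence, for $q\ge q_*$, the estimate in Theorem~\ref{main} also fails as an a priori estimate in the class of solutions considered in \cite{KKM}.
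\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. {\em Arch. Rational Mech. Anal.}, 86:125--145, 1984.

\bibitem{BDS} A.~Kh. Balci, L.~Diening, and M.~Surnachev. New examples on Lavrentiev gap using fractals. {\em Calc. Var. Partial Differential Equations}, 59:Paper No. 180, 2020.

\bibitem{Br} H.~Brezis. {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{BGS} M.~Bul\'{\i}\v{c}ek, P.~Gwiazda, and J.~Skrzeczkowski. On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals. {\em Arch. Ration. Mech. Anal.}, 246:209--240, 2022.

\bibitem{CGK} I.~Chlebicka, P.~Garain, and W.~Kim. Gradient higher integrability of bounded solutions to parabolic double-phase systems. arXiv:2512.11294, 2025.

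\bibitem{CM1} M.~Colombo and G.~Mingione. Regularity for double phase variational problems. {\em Arch. Ration. Mech. Anal.}, 215:443--496, 2015.

\bibitem{CM2} M.~Colombo and G.~Mingione. Bounded minimisers of double phase variational integrals. {\em Arch. Ration. Mech. Anal.}, 218:219--273, 2015.

\bibitem{DR} J.~Duoandikoetxea and J.~L. Rubio de Francia. Maximal and singular integral operators via Fourier transform estimates. {\em Invent. Math.}, 84:541--561, 1986.

\bibitem{ELM} L.~Esposito, F.~Leonetti, and G.~Mingione. Sharp regularity for functionals with $(p,q)$ growth. {\em J. Differential Equations}, 204:5--55, 2004.

\bibitem{FMM} I.~Fonseca, J.~Mal\'y, and G.~Mingione. Scalar minimizers with fractal singular sets. {\em Arch. Ration. Mech. Anal.}, 172:295--307, 2004.

\bibitem{HO} P.~H\"ast\"o and J.~Ok. Optimal approximation results for non-standard growth functionals in the super-dimensional case. arXiv:2611.15428, 2026.

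\bibitem{KKO} B.~Kim, Y.~Kim, and J.~Oh. Absence of the Lavrentiev phenomenon for parabolic double phase problems. arXiv:2603.14235, 2026.

\bibitem{KO} B.~Kim and J.~Oh. Bounded solutions and interpolative gap bounds for degenerate parabolic double phase problems. arXiv:2511.13454, 2025.

\bibitem{KOS} B.~Kim, J.~Oh, and A.~Sen. Gradient higher integrability for a general class of degenerate parabolic double phase systems. arXiv:2611.08291, 2026.

\bibitem{KKM} W.~Kim, J.~Kinnunen, and K.~Moring. Gradient higher integrability for degenerate parabolic double-phase systems. {\em Arch. Ration. Mech. Anal.}, 247:Paper No. 79, 2023.

\bibitem{KKS} W.~Kim, J.~Kinnunen, and L.~S\"arki\"o. Lipschitz truncation method for parabolic double-phase systems and applications. {\em J. Funct. Anal.}, 288:Paper No. 110738, 2025.

\bibitem{KL} J.~Kinnunen and J.~L. Lewis. Higher integrability for parabolic systems of $p$-Laplacian type. {\em Duke Math. J.}, 102:253--271, 2000.

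\bibitem{KM} L.~V. Kovalev and D.~Maldonado. Mappings with convex potentials and the quasiconformal Jacobian problem. {\em Illinois J. Math.}, 49:1039--1060, 2005.

\bibitem{Li} J.-L. Lions. {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, Paris, 1969.

\bibitem{Oh1} J.~Oh. The H\"older interpolative gap bound for degenerate parabolic double phase problems. arXiv:2609.29010, 2026.

\bibitem{Oh2} J.~Oh. Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time. arXiv:2611.13529, 2026.

\bibitem{SS} A.~Sen and J.~Siltakoski. Higher integrability for parabolic double phase equations with an improved gap bound. arXiv:2606.10590, 2026.

\end{thebibliography}
\end{document}
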